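# Signaling with Reputation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much of the value of commitment in a signaling game a patient sender can obtain through reputation, when receivers observe past actions but never past states. Call an outcome credible if the receiver best responds and the sender cannot gain by reassigning actions to states while preserving their frequencies. In every finite game, the best payoff that commitment types can guarantee, robustly to small forecast errors, is the lowest level at which credible outcomes span the simplex of action frequencies. With two actions, this is a mountain-pass value. In generic games with noisy observation, the characterization holds for exact equilibria and also covers payoff types: the guarantee is the best credible outcome that is connected to pooling. The type that achieves it responds to the receivers' forecasts. Types that do not respond can be worthless, even in a game where reputation delivers the full commitment payoff.

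## 1 Introduction

A sender who can commit to his strategy in a signaling game often does better than in any equilibrium. Boleslavsky and Shadmehr (2023) show that his payoff is the *join envelope* of his interim payoff graphs. As in Bayesian persuasion (Kamenica and Gentzkow, 2011), they take the power to commit as given, and they name reputation as one of its possible sources. In this paper, we determine how much of that power reputation can supply.

Consider a patient sender who faces a sequence of short-lived receivers, with a fresh state in each period. If past states became public, a small probability of being committed to a strategy would assure him of roughly its commitment payoff (Fudenberg and Levine, 1989, 1992). But signaling matters most when states are hard to verify. The public sees which grievances an organization dismissed, not which were valid. Receivers then learn how often each action is taken but not when, and the classical bounds say little.

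The leading result for this setting is due to Luo and Wolitzky (2025). They show that the sender secures the payoff of a *confound-defeating* strategy, one that uniquely solves an optimal transport problem against every response that the data cannot rule out. They also bound his payoff from above using cyclical monotonicity. Their bounds meet in many supermodular games, but in general they leave a gap.

We find the exact value, and it is topological. Since only frequencies can be policed, a normal sender's play must be *credible*: optimal among strategies with the same frequencies. Credibility alone does not protect him, because receivers may explain his record by another credible strategy that is worse for him. A set of strategies *spans* if no continuous rule for choosing frequencies can avoid it. The *reputation value* $V^{rep}$ is the lowest $z$ such that the credible strategies paying at most $z$ span. Our main result, Proposition 2, has two halves.

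- For every payoff below $V^{rep}$, a single commitment type guarantees it to a patient sender in all equilibria, even if receivers make small forecast errors.
- No collection of commitment types guarantees more than $V^{rep}$ in this sense.

No order structure, separability, or genericity is assumed.

The type that attains the bound is committed to a feedback rule: its strategy depends on what the current receiver expects. Whenever expectations are unfavorable, the rule acts so as to refute them. This feature cannot be dropped. In the example below, a feedback rule secures almost the entire commitment payoff, while no collection of classical commitment types secures any of it.

We then remove the allowance for forecast errors. When actions are observed with noise and payoffs are generic, $V^{rep}$ is the best payoff in the connected component of credible outcomes that contains the pooling outcomes. No collection of commitment types or payoff types guarantees more across exact equilibria (Proposition 4). Thus reputation replaces commitment if and only if an optimal commitment can be reached from pooling through credible outcomes. We also show that cheap-talk messages never lift the guarantee above the join envelope, and we solve the beer-quiche game, including its non-supermodular range.

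Our results have three limits. The lower bound takes the feedback type to be the only abnormal type, whereas Luo and Wolitzky use classical types and allow other distinguishable ones. In noiseless or non-generic games with exact forecasts, we obtain two bounds that need not coincide. And we do not characterize the guarantee available from classical types alone.

Our paper connects to work on the foundations of commitment. Credibility is adapted from Lin and Liu (2024). Renault, Solan and Vieille (2013), Best and Quigley (2024), and Jain (2026) study what *some* equilibrium of a repeated communication game can achieve, while we study what all equilibria must deliver. Our lower bound uses the entropy method of Gossner (2011) and the observation of Luo and Wolitzky that the normal sender solves a transport problem. Rules that react to expectations in order to eliminate equilibria appear in Bassetto (2005) and Atkeson, Chari and Kehoe (2010). Spanning is the notion of a universal map of Holsztyński (1967), a relative of the essential maps of Mertens (1989). The generic analysis adapts the structure theorem of Kohlberg and Mertens (1986), and it follows Blume and Zame (1994) in using semialgebraic triviality and Govindan, Laraki and Pahl (2023) in using Hopf's theorem to remove equilibria. Our equilibrium construction combines self-generation (Abreu, Pearce and Stacchetti, 1990) with public randomization (Harris, Reny and Robson, 1995).

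### 1.1 An Example

A bank (sender) originates a loan, which it privately learns is good with probability $1/4$. It asks an investor (receiver) either to *fund* the loan or to *buy* it. Accepting either proposal pays the investor $7$ if the loan is good and $-1$ if it is bad. Refusing pays her $0$. The bank is left holding the loan if funding is accepted or a sale is refused. Holding pays the bank $3$ if the loan is good and $-1$ if it is bad. Otherwise the bank gets $0$.

Let $x$ be the probability that the loan is good and the bank asks for funding, and let $x'$ be the same probability for a bad loan. The investor's ex ante gain from accepting funding requests is $\psi=7x-x'$, and her gain from accepting sales is $1-\psi$. If $\psi<0$, she accepts only sales, and the bank never holds the loan. If $\psi>1$, she accepts only funding, and the bank always holds it. In both cases the bank earns $0$ whatever it does. In between, she accepts both proposals and the bank earns $3x-x'$. With commitment, the bank keeps as many good loans as buyers will tolerate, $x=1/7$ and $x'=0$, and earns $3/7$.

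Now repeat the game, and suppose that with small probability the bank follows a fixed strategy, possibly history dependent. This does not help. If that strategy asks for funding at most half of the time, investors can attribute the requests to a normal bank that funds only bad loans. If it asks more often, they can attribute the sales to a normal bank that sells only bad loans. These beliefs leave the normal bank indifferent, so it is willing to confirm them. Every frequency has a pessimistic explanation, and the bank earns $0$.

However, the pessimistic explanations form two separate pieces, $\psi\le0$ and $\psi\ge1$. Fix $\psi^*$ just below $1$. Suppose the committed bank asks for funding more often than expected whenever investors expect $\psi<\psi^*$, and less often whenever they expect $\psi>\psi^*$. Its record refutes every forecast except those with $\psi=\psi^*$. At such a forecast both proposals are accepted, so a normal bank keeps its good loans first and earns $3\psi^*/7$. Reputation works because the unfavorable outcomes, although they cover all frequencies, do not *connect* never asking for funding to always asking.

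## 2 Theory

**Preliminaries.** The sets of states $\Omega$, sender actions $S$, signals $Y$, and receiver actions $A$ are finite, with $|S|\ge2$. The prior $\mu_0$ has full support. The sender (he) observes $\omega$ and chooses $s$. The receiver (she) observes $y\sim\phi(\cdot|s)$ and chooses $a$. The vectors $\phi(\cdot|s)$ are linearly independent. The game is *noiseless* if $y=s$, and *noisy* if $\phi(y|s)>0$ for all $y,s$. Payoffs are $v(s,y,a,\omega)$ for the sender and $u(s,y,a,\omega)$ for the receiver. Let $D=\max v-\min v$, and let $\|\cdot\|$ denote total variation distance.

We identify a sender strategy with a distribution $\sigma$ on $\Omega\times S$ whose first marginal is $\mu_0$. The set of these is $\Sigma$. The marginal $\rho(\sigma)\in\Delta(S)$ gives the *frequencies* of the actions, and $\Sigma(r)$ is the set of strategies with frequencies $r$. A receiver strategy is $\alpha\in\mathcal A=\Delta(A)^Y$. We write $v(\sigma,\alpha)$ for the sender's expected payoff and $BR(\sigma)$ for the receiver's best responses. The commitment payoff is
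$$V^{jo}=\max\{v(\sigma,\alpha)\mid \sigma\in\Sigma,\ \alpha\in BR(\sigma)\}.$$
In a noiseless game, this is the join envelope at $\mu_0$.

**Credible Outcomes.** A sender who must respect frequencies $r$ earns at most
$$T(\alpha,r)=\max_{\sigma\in\Sigma(r)}v(\sigma,\alpha).$$

**Definition 1** (Credibility). An outcome $(\sigma,\alpha)$ is *credible* if $\alpha\in BR(\sigma)$ and $v(\sigma,\alpha)=T(\alpha,\rho(\sigma))$. The set of credible outcomes is $\mathcal C$.

Let $\underline v(\sigma)$ be the sender's lowest payoff in a credible outcome with strategy $\sigma$, or $+\infty$ if there is none. Let $K_z=\{\sigma\mid\underline v(\sigma)\le z\}$.

**Definition 2** (Spanning). A *quota rule* is a continuous map $q:\Sigma\to\Delta(S)$. A set $K\subseteq\Sigma$ *spans* if, for every quota rule $q$, some $\sigma\in K$ has $\rho(\sigma)=q(\sigma)$.

**Definition 3** (Reputation Value). $V^{rep}=\min\{z\mid K_z\text{ spans}\}$.

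**Proposition 1** (Geometry of the Reputation Value).

(i) *The minimum in Definition 3 is attained, and*
$$V^{rep}=\sup_q\ \min\{v(\sigma,\alpha)\mid(\sigma,\alpha)\in\mathcal C,\ \rho(\sigma)=q(\sigma)\}\le\max_{\mathcal C}v\le V^{jo}.$$

(ii) *If $|S|=2$, then $V^{rep}$ is the minimum, over continuous paths in $\Sigma$ from one pooling strategy to the other, of the supremum of $\underline v$ along the path.*

Two special cases are familiar. With a single state, only $\Sigma$ itself spans, and $V^{rep}$ is the lower Stackelberg payoff of Fudenberg and Levine. If $\sigma$ is the only strategy with frequencies $\rho(\sigma)$ that appears in a credible outcome, a constant quota gives $V^{rep}\ge\underline v(\sigma)$. Confound-defeating strategies have this property.

**The Repeated Game.** In each period $t=0,1,\dots$, a new state is drawn independently and a new receiver arrives. Each period opens with a public draw that is uniform on $[0,1]$. The *record* $h$ lists past signals and responses. A *public history* consists of the record and the draws so far.

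The sender has a permanent private type $\theta$ in a finite set $\Theta$. With probability $1-\varepsilon$ he is *normal* ($\theta=0$) and maximizes the expectation of $(1-\delta)\sum_t\delta^tv_t$. Abnormal types are of two kinds.

- A *payoff type* has its own stage payoff $v^\theta$ and discount factor $\delta^\theta\in(0,1)$.
- A *commitment type* plays $R^\theta(h,\gamma)\in\Sigma$, where $\gamma\in\Sigma$ is the current receiver's forecast of the sender's strategy and $R^\theta(h,\cdot)$ is continuous. It is *classical* if $R^\theta$ does not depend on $\gamma$.

A profile specifies stage strategies $\sigma^\theta_t$ and $\alpha_t$ and a forecast $\gamma_t$ as Borel functions of the public history. Restricting attention to public strategies loses no payoffs, because past private information is irrelevant to the future. Let $\lambda_t$ be the Bayesian posterior on $\Theta$. The correct forecast is $\bar\gamma_t=\sum_\theta\lambda_t(\theta)\sigma_t^\theta$.

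**Definition 4** (Equilibrium). For $\eta\ge0$, a profile is an *$\eta$-equilibrium* if commitment types follow their rules, all other types maximize their expected payoffs, and almost surely
$$\alpha_t\in BR(\gamma_t),\qquad\|\gamma_t-\bar\gamma_t\|\le\eta.$$
An *equilibrium* is a $0$-equilibrium.

Every equilibrium is an $\eta$-equilibrium. The sender optimizes exactly for every $\eta$.

**Definition 5** (Securing a Payoff). A collection of abnormal types, with fixed relative probabilities, *secures* $z$ if, for every $\varepsilon\in(0,1)$, the normal sender's lowest equilibrium payoff has limit inferior at least $z$ as $\delta\to1$. It secures $z$ *robustly* if the same holds for $\eta$-equilibria, for some $\eta>0$ independent of $\varepsilon$.

### 2.1 The Value of Reputation

**Proposition 2** (Signaling with Reputation). *In every finite signaling game:*

(i) *For each $z<V^{rep}$, there are a continuous rule $R:\Sigma\to\Sigma$ and constants $\eta>0$ and $C$ with the following property. If the sender is committed to $R$ with probability $\varepsilon\in(0,1)$ and is otherwise normal, then for every $\delta$, the normal sender's payoff in every $\eta$-equilibrium is at least*
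$$z-C(1-\delta)\log(1/\varepsilon).$$

(ii) *For every collection of commitment types and all $\varepsilon,\delta,\eta\in(0,1)$, there is an $\eta$-equilibrium in which the normal sender's payoff is at most*
$$V^{rep}+D\varepsilon/\eta.$$

*Hence $V^{rep}$ is the supremum of the payoffs that commitment types secure robustly.*

To see the idea behind (i), consider a forecast that could induce a bad response. If the forecast is credible, the rule changes frequencies. This can be done continuously precisely because $K_z$ does not span. If the forecast is not credible, the rule can keep the frequencies and assign actions to states more profitably. A normal sender would do at least as well, so the two types cannot average to the forecast. In either case a bad response requires the types to use different frequencies. Such periods are informative, so there can be only a few of them.

For (ii), continuation payoffs act as prices on the sender's actions, and these prices depend on current expectations. A spanning set contains an equilibrium for every such pricing. Play can therefore be kept in $K_{V^{rep}}$ for as long as the sender is probably normal.

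**Remark 1.** The rule in (i) can be read as an algorithm that monitors market expectations. It is also the behavior of an ordinary expected-utility type in a game with a bystander. The proof allows $R$ to have full support. In each period, add a short-lived forecaster who privately reports $\hat\gamma\in\Sigma$ and is paid by the quadratic score for $(\omega,s)$. Her unique best report is $\bar\gamma_t$, and she is irrelevant to the receivers and the normal sender. Let the abnormal sender be myopic, with payoff $\log R(\hat\gamma)(\omega,s)$ plus independent Gumbel shocks to his actions. By the logit formula, he plays $R(\bar\gamma_t)$.

Dependence on the forecast is essential, as the example suggested.

**Proposition 3** (Classical Types Are Not Enough). *In the game of Section 1.1, $V^{rep}=V^{jo}=3/7$. However, if all abnormal types are classical and $\varepsilon\le1/8$, then for every $\delta$ there is an equilibrium in which the normal sender earns $0$.*

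### 2.2 Exact Forecasts and Payoff Types

Part (ii) of Proposition 2 lets receivers neglect types that are very unlikely. We now require exact forecasts, and we admit payoff types. All pooling outcomes are credible, and we show in the Appendix that they lie in a single connected component of $\mathcal C$.

**Definition 6** (Principal Component). The *principal component* $\mathcal C^*$ is the connected component of $\mathcal C$ that contains the pooling outcomes. Its value is $V^{pc}=\max_{\mathcal C^*}v$.

**Proposition 4** (Exact Equilibria).

(i) *In every game, for each $\zeta>0$ there is $\kappa>0$ with the following property. For every collection of commitment and payoff types and all $\varepsilon,\delta\in(0,1)$, there is an equilibrium in which the normal sender's payoff is at most $V^{pc}+\zeta+D\varepsilon/\kappa$. In particular, equilibria exist, and $V^{rep}\le V^{pc}$.*

(ii) *Take any noisy game, and replace its payoffs by $v+b(\omega,s)$ and $u+b'(y,a)$. For all $(b,b')$ outside a closed set of Lebesgue measure zero, $V^{rep}=V^{pc}$.*

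We call the games covered by (ii) *generic noisy games*. Combining Propositions 2 and 4 gives the following.

**Corollary 1** (When Reputation Replaces Commitment). *In a generic noisy game, the supremum of the payoffs secured by any collection of types is $V^{pc}$. It equals $V^{jo}$ if and only if some optimal commitment outcome is joined to a pooling outcome by a path of credible outcomes.*

Intuitively, the credible outcomes of a generic noisy game form a surface with the same dimension as $\Delta(S)$. Only the principal component reaches the vertices of the simplex, so only that component spans. Puncturing it anywhere destroys this property. The sender can therefore have its best point, however many bad equilibria the stage game has.

### 2.3 Is Extended Commitment Attainable?

Boleslavsky and Shadmehr show that a committed sender who can also send payoff-irrelevant messages obtains the concave envelope of his payoff graphs, which can exceed the join envelope. Reputation never guarantees this further gain.

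**Proposition 5** (Messages). *Augment a noiseless game with a finite set of payoff-irrelevant messages. The reputation value of the augmented game is at most $\max_{\mathcal C}v\le V^{jo}$, where both bounds refer to the game without messages.*

**Remark 2.** Credibility of the optimal commitment is not sufficient. Suppose that the game is noiseless and $v$ does not depend on the state. Then every outcome in which the receiver best responds is credible. But the uninformative strategies span, by Brouwer's theorem, so $V^{rep}$ is at most the best pooling payoff. In the adjudication example of Boleslavsky and Shadmehr, reputation therefore robustly secures nothing beyond the payoff from dismissing every grievance.

## 3 Application: The Beer-Quiche Game

We use the specification of Boleslavsky and Shadmehr. The sender is tough with probability $\mu_0$ and wimpy otherwise. A tough sender gets $1$ from beer ($B$), and a wimpy sender gets $1$ from quiche ($Q$). The other choice gives $0$. A wimpy sender also loses $c>1$ if the receiver fights. She prefers to fight when the probability of the tough type is below $k\in(0,1/2)$, and she is indifferent at $k$. Assume $\mu_0<k$. The one-shot equilibrium payoff is $v_{eq}=\mu_0+(1-\mu_0)(1-c)$. Let $\widetilde\mu=k/(2(1-k))$.

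**Proposition 6** (Beer-Quiche). *In the beer-quiche game,*
$$V^{rep}=V^{pc}=v_{eq}+\mu_0\frac{1-k}{k}\min\{c-1,1\},$$
$$V^{jo}-V^{rep}=\mu_0\frac{1-k}{k}(c-2)^++\Big(\frac{\mu_0}{\widetilde\mu}-1\Big)^+.$$

Reputation is always valuable, but it replaces commitment only when $c\le2$ and $\mu_0\le\widetilde\mu$. The two terms in the gap have different sources. When $\mu_0>\widetilde\mu$, the optimal commitment is inverted, with the tough sender eating quiche, and this is not credible. When $c>2$, payoffs are not supermodular: if beer deterred all fights, the wimpy sender would want it more than the tough one. The receiver must then fight beer drinkers with probability at least $1-2/c$, which caps the gain from reputation.

## 4 Conclusion

When receivers see actions but not states, the value of reputation depends on how the credible outcomes are connected. In every finite signaling game, the best robust guarantee is the lowest level at which they span. In generic noisy games, it is the highest payoff that can be reached from pooling.

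Three questions remain open. The first is the value of classical types alone, which can be strictly lower. The second is where the guarantee lies between $V^{rep}$ and $V^{pc}$ in noiseless games with exact forecasts, where rare types can also discipline off-path beliefs. The third is the extension to persistent states.

## 5 Appendix: Proofs

We use the following known results. All sets lie in Euclidean spaces, and cohomology has integer coefficients.

**(T1)** (Cellina, 1969.) Let a correspondence from a compact set to a compact convex set have nonempty convex values and a closed graph. Then every neighborhood of its graph contains the graph of a continuous function between these sets.

**(T2)** (Browder, 1960; Mas-Colell, 1974.) Let $Z$ be nonempty, compact, and convex, and let $\Phi:[0,1]\times Z\rightrightarrows Z$ have nonempty convex values and a closed graph. Then $\{(\tau,x)\mid x\in\Phi(\tau,x)\}$ has a connected subset that meets both $\tau=0$ and $\tau=1$.

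**(T3)** (Bochnak, Coste and Roy, 1998, Chapters 2 and 9.) A semialgebraic set has finitely many components, each semialgebraic and path connected. Compact semialgebraic pairs are triangulable. If $\Psi:Z\to\mathbb R^n$ is continuous and semialgebraic and $Z'\subseteq Z$ is semialgebraic, then every $g$ outside a closed null set is the center of an open ball $U$ over which $\Psi$ is trivial (Hardt's theorem). That is, the pair $(\Psi^{-1}(U),\Psi^{-1}(U)\cap Z')$ is semialgebraically homeomorphic to $(\Psi^{-1}(g),\Psi^{-1}(g)\cap Z')\times U$.

**(T4)** (Spanier, 1966, Chapters 6 and 8.) (a) A proper closed subset $Z$ of a connected open subset of $\mathbb R^\ell$ has compactly supported cohomology $H_c^\ell(Z)=0$. (b) If $(F,F')$ is a finite simplicial pair of dimension at most $d$ and $H^d(F,F')=0$, then every continuous map from $F'$ to the $(d-1)$-sphere extends to $F$. This is Hopf's extension theorem. For $d=1$ it follows from the exact sequence of the pair.

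We write $|\cdot|$ for the Euclidean norm and $\phi_\sigma\in\Delta(Y)$ for the distribution of signals under $\sigma$. Given $\sigma\in\Sigma(r)$, moving mass from overused to underused actions within each state produces $\sigma'\in\Sigma(r')$ with $\|\sigma-\sigma'\|\le\|r-r'\|$. Hence $\Sigma(\cdot)$ is a continuous correspondence, and
$$|T(\alpha,r)-T(\alpha,r')|\le D\|r-r'\|.\tag{1}$$
Moreover, $T$ is continuous, and it is convex in $\alpha$. The sets $\mathcal C$, $\mathcal C_z=\{(\sigma,\alpha)\in\mathcal C\mid v(\sigma,\alpha)\le z\}$, and $K_z$ are compact and semialgebraic. By Tietze's theorem, continuous maps from closed sets into $\Delta(S)$ extend to the whole space.

**Proof of Proposition 1.** *Part (i).* Given a quota rule $q$, apply Kakutani's theorem to
$$(\sigma,\alpha)\mapsto\Big(\arg\max_{\sigma'\in\Sigma(q(\sigma))}v(\sigma',\alpha)\Big)\times BR(\sigma).$$
Its fixed points are the credible outcomes with $\rho(\sigma)=q(\sigma)$. They form a nonempty compact set. Let $z(q)$ be the minimum of $v$ on this set. The set $K_z$ contains a solution of $\rho=q$ if and only if $z(q)\le z$. Thus $K_z$ spans if and only if $z\ge\sup_qz(q)$, which proves (i).

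*Part (ii).* Let $S=\{s_1,s_2\}$. If a path in $K_z$ joins the two pooling strategies, then $\rho(\sigma)(s_1)-q(\sigma)(s_1)$ vanishes somewhere on it, so $K_z$ spans. Otherwise, let $q$ be the point mass on $s_2$ on the component of $K_z$ that contains pooling on $s_1$, if there is one. Let $q$ be the point mass on $s_1$ on all other components. Only pooling strategies have degenerate frequencies, so $q\ne\rho$ on $K_z$. ∎

**Lemma 1.** *If $K_z$ spans, then for every continuous $q:\mathcal C_z\to\Delta(S)$, some $(\sigma,\alpha)\in\mathcal C_z$ has $q(\sigma,\alpha)=\rho(\sigma)$.*

**Proof.** Extend $q$ to $\Sigma\times\mathcal A$. For $\sigma\in K_z$, the section
$$\{\alpha\mid(\sigma,\alpha)\in\mathcal C_z\}=\{\alpha\in BR(\sigma)\mid T(\alpha,\rho(\sigma))\le v(\sigma,\alpha)\le z\}$$
is nonempty and convex. By (T1), there are continuous $f_j:K_z\to\mathcal A$ whose graphs lie within $1/j$ of $\mathcal C_z$. Since $K_z$ spans, some $\sigma_j\in K_z$ has $q(\sigma_j,f_j(\sigma_j))=\rho(\sigma_j)$. Any limit point of $(\sigma_j,f_j(\sigma_j))$ has the required property. ∎

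### 5.1 The Lower Bound

**Proof of Proposition 2, part (i).** Fix $z'\in(z,V^{rep})$ and a quota rule $q$ with $q\ne\rho$ on $K_{z'}$. Choose $L>0$ such that $L|q(\gamma)-\rho(\gamma)|^2>D$ on $K_{z'}$. Define
$$\mathrm{Bad}(\gamma)=\{\alpha\in BR(\gamma)\mid T(\alpha,\rho(\gamma))\le z'\},$$
$$G(\pi,\gamma,\alpha)=v(\pi,\alpha)-v(\gamma,\alpha)+L\,(q(\gamma)-\rho(\gamma))\cdot(\rho(\pi)-\rho(\gamma)).$$
The correspondence $\mathrm{Bad}$ has convex, possibly empty, values and a compact graph. The function $G$ is continuous, and it is affine in $\pi$.

*Step 1. We construct a continuous rule $R$ and $c_0>0$ such that*
$$G(R(\gamma),\gamma,\alpha)\ge c_0\quad\text{whenever }\alpha\in\mathrm{Bad}(\gamma).\tag{2}$$
We first find, for each $\gamma$, a strategy $\pi_\gamma$ with $G(\pi_\gamma,\gamma,\cdot)>0$ on $\mathrm{Bad}(\gamma)$. If $\mathrm{Bad}(\gamma)$ is empty, any strategy will do. If $\gamma\in K_{z'}$, any $\pi_\gamma\in\Sigma(q(\gamma))$ works, by the choice of $L$. In the remaining case, every $\alpha\in\mathrm{Bad}(\gamma)$ has $v(\gamma,\alpha)<T(\alpha,\rho(\gamma))$, since otherwise $(\gamma,\alpha)\in\mathcal C_{z'}$. The minimax theorem then gives
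$$\max_{\pi\in\Sigma(\rho(\gamma))}\ \min_{\alpha\in\mathrm{Bad}(\gamma)}G(\pi,\gamma,\alpha)=\min_{\alpha\in\mathrm{Bad}(\gamma)}\big[T(\alpha,\rho(\gamma))-v(\gamma,\alpha)\big]>0.$$

Because $\mathrm{Bad}$ has a compact graph, $\pi_\gamma$ also works at every forecast in a neighborhood of $\gamma$. Take a finite subcover, and average the corresponding strategies with a subordinate partition of unity. The resulting $R$ is continuous, and $G(R(\gamma),\gamma,\alpha)>0$ on the graph of $\mathrm{Bad}$. Compactness gives (2). After halving $c_0$, we may mix $R$ with a small multiple of a full-support strategy.

Choose $\eta>0$ with $2\eta(D+2L)<c_0$ and $2\eta D\le z'-z$, and fix an $\eta$-equilibrium. Write $\lambda_t$ for the posterior probability of the commitment type, $\pi_t=R(\gamma_t)$, and $\sigma_t=\sigma_t^0$. Let $P_0$ and $P_1$ be the laws of public histories under the normal and commitment types. Set
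$$d_t=\|\rho(\pi_t)-\rho(\bar\gamma_t)\|=(1-\lambda_t)\|\rho(\pi_t)-\rho(\sigma_t)\|.$$

*Step 2. We show that, $P_1$-almost surely, $d_t\le\eta$ implies $T(\alpha_t,\rho(\pi_t))>z$.* Replacing $\sigma_t$ by a measurable maximizer in $T(\alpha_t,\rho(\sigma_t))$ does not change the law of public histories. Optimality therefore gives $v(\sigma_t,\alpha_t)=T(\alpha_t,\rho(\sigma_t))$, $P_0$-almost surely. On period-$t$ histories, $P_0$ has density $(1-\lambda_t)/(1-\varepsilon)$ with respect to $(1-\varepsilon)P_0+\varepsilon P_1$. So the same equality holds $P_1$-almost surely on $\{\lambda_t<1\}$. Using (1),
$$v(\pi_t,\alpha_t)-v(\bar\gamma_t,\alpha_t)\le(1-\lambda_t)\big[T(\alpha_t,\rho(\pi_t))-T(\alpha_t,\rho(\sigma_t))\big]\le Dd_t.$$
Since $\|\gamma_t-\bar\gamma_t\|\le\eta$, it follows that
$$G(\pi_t,\gamma_t,\alpha_t)\le(D+2L)(d_t+\eta).$$
If $d_t\le\eta$, the right side is below $c_0$. By (2), $\alpha_t\notin\mathrm{Bad}(\gamma_t)$, and so $T(\alpha_t,\rho(\gamma_t))>z'$. By (1), $T(\alpha_t,\rho(\pi_t))>z'-2\eta D\ge z$.

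*Step 3. We bound the number of other periods.* By Bayes' rule, $\lambda_{t+1}/\lambda_t=\phi_{\pi_t}(y_t)/\phi_{\bar\gamma_t}(y_t)$. Take logarithms and expectations under $P_1$, and use $\lambda_t\le1$ and $\lambda_0=\varepsilon$. This gives
$$\sum_tE_1\big[\mathrm{KL}(\phi_{\pi_t}\,\|\,\phi_{\bar\gamma_t})\big]\le\log(1/\varepsilon),$$
where $\mathrm{KL}$ is relative entropy. By Pinsker's inequality and linear independence, there is $c_1>0$, depending only on $\eta$ and $\phi$, such that the relative entropy is at least $c_1$ whenever $d_t>\eta$. The expected number of such periods is therefore at most $\log(1/\varepsilon)/c_1$.

Now let the normal sender play, in each period, a measurable maximizer in $T(\alpha_t,\rho(\pi_t))$. This generates the law $P_1$. His stage payoff exceeds $z$ when $d_t\le\eta$, and it is always at least $z-D$. His equilibrium payoff is at least his payoff from this strategy, which proves the claim with $C=D/c_1$. ∎

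### 5.2 The Upper Bounds

Fix the types, $\eta\ge0$, $\kappa\in(0,1)$, and a nonempty compact set $N\subseteq\Sigma\times\mathcal A$. Let $I$ consist of the normal type and the payoff types, with $v^0=v$ and $\delta^0=\delta$. Let $\mathcal V\subset\mathbb R^I$ be a compact box that contains all their stage payoffs.

Take a record $h$, a belief $\lambda\in\Delta(\Theta)$, and continuation payoffs $W\in\mathcal V^{Y\times A}$. A *stage solution* is a triple $(\boldsymbol\sigma,\gamma,\alpha)$, where $\boldsymbol\sigma=(\sigma^\theta)_{\theta\in\Theta}$, such that:

**(S1)** Each commitment type has $\sigma^\theta=R^\theta(h,\gamma)$.

**(S2)** For each $\theta\in I$, the strategy $\sigma^\theta$ maximizes
$$J^\theta(\sigma)=(1-\delta^\theta)v^\theta(\sigma,\alpha)+\delta^\theta\sum_{y,a}\phi_\sigma(y)\alpha(a|y)W^\theta_{y,a}.$$

**(S3)** $\alpha\in BR(\gamma)$ and $\|\gamma-\sum_\theta\lambda(\theta)\sigma^\theta\|\le\eta$.

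**(S4)** If $\lambda(0)>1-\kappa$, then $(\sigma^0,\alpha)\in N$.

The *value* of a stage solution is $(J^\theta(\sigma^\theta))_{\theta\in I}\in\mathcal V$. The second term of $J^\theta$ depends on $\sigma$ only through $\rho(\sigma)$.

**Lemma 2.** *Suppose that for every $h$, every $\lambda$ with $\lambda(0)>1-\kappa$, and every continuous $W:\Sigma^\Theta\to\mathcal V^{Y\times A}$, some $(\boldsymbol\sigma,\gamma,\alpha)$ is a stage solution for the continuation payoffs $W(\boldsymbol\sigma)$. Then there is an $\eta$-equilibrium in which the normal sender's payoff is at most $\max_Nv+D\varepsilon/\kappa$.*

**Proof.** When $\lambda(0)\le1-\kappa$, such a solution exists by Kakutani's theorem, with $\gamma=\sum_\theta\lambda(\theta)\sigma^\theta$. So one exists for every $\lambda$.

Call a family $\mathcal W=(\mathcal W_h)_h$ of correspondences $\Delta(\Theta)\rightrightarrows\mathcal V$ *regular* if each has nonempty convex values and a closed graph. A *$\mathcal W$-plan* at $(h,\lambda)$ consists of continuation payoffs $W$, a stage solution for $W$, and beliefs $(\lambda_y)_{y\in Y}$ such that, for all $y,a,\theta$,
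$$W_{y,a}\in\mathcal W_{(h,y,a)}(\lambda_y),\qquad\lambda_y(\theta)\sum_{\theta'}\lambda(\theta')\phi_{\sigma^{\theta'}}(y)=\lambda(\theta)\phi_{\sigma^\theta}(y).\tag{3}$$
Let $(\Gamma\mathcal W)_h(\lambda)$ be the convex hull of the values of these plans.

*Step 1. We show that $\Gamma$ preserves regularity.* Conditions (S1)–(S4) and (3) are closed jointly in $\lambda$ and the plan. By Carathéodory's theorem, $(\Gamma\mathcal W)_h$ has a closed graph. To see that it has nonempty values, use (T1) to choose continuous functions $f^j_{y,a}$ whose graphs lie within $1/j$ of the graph of $\mathcal W_{(h,y,a)}$. Let $\lambda_y^j(\boldsymbol\sigma)$ be the belief proportional to $\lambda(\theta)\phi_{\sigma^\theta}(y)+1/j$. Apply the hypothesis to $W_{y,a}(\boldsymbol\sigma)=f^j_{y,a}(\lambda^j_y(\boldsymbol\sigma))$. As $j\to\infty$, any limit point of the resulting solutions, beliefs, and continuation payoffs is a $\mathcal W$-plan.

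*Step 2. We construct the equilibrium.* Let $\mathcal W^0\equiv\mathcal V$ and $\mathcal W^{j+1}=\Gamma\mathcal W^j$. Since $\Gamma$ is monotone, this sequence decreases, and its intersection $\mathcal W^\infty$ is regular. A point of $\mathcal W^\infty_h(\lambda)$ is, for each $j$, a convex combination of the values of $|I|+1$ $\mathcal W^j$-plans. Passing to a convergent subsequence shows that it is a convex combination of the values of $|I|+1$ $\mathcal W^\infty$-plans.

Start at the empty record and the prior, with any promised payoff vector in $\mathcal W^\infty$. In each period, use the public draw to select one of the finitely many plans that deliver the current promise, and play its stage solution. After $(y,a)$, move to record $(h,y,a)$, belief $\lambda_y$, and promise $W_{y,a}$. Only countably many states arise, so the strategies are Borel. By discounting, promises equal actual continuation payoffs. By (S2) and the one-shot deviation principle, every type in $I$ optimizes. By (3), the beliefs are Bayesian posteriors on path. With (S1) and (S3), this is an $\eta$-equilibrium.

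*Step 3. We bound the payoff.* The bound is trivial if $\varepsilon>\kappa$, so let $\varepsilon\le\kappa$. Conditional on the normal type, $(1-\lambda_t(0))/\lambda_t(0)$ is a nonnegative supermartingale. By the maximal inequality, the probability that $\lambda_t(0)$ ever falls to $1-\kappa$ or below is at most
$$\frac{\varepsilon(1-\kappa)}{(1-\varepsilon)\kappa}\le\frac\varepsilon\kappa.$$
Outside this event, (S4) keeps play in $N$ in every period. ∎

**Proof of Proposition 2, part (ii).** We verify the hypothesis of Lemma 2 with $\kappa=\eta$ and $N=\mathcal C_{V^{rep}}$. Given $x=(\sigma,\alpha)\in N$, set $\gamma=\sigma^0=\sigma$ and $\sigma^\theta=R^\theta(h,\sigma)$ for $\theta\ne0$. Then (S1) and (S4) hold. So does (S3), because the forecast error is at most $1-\lambda(0)<\eta$. It remains to choose $x$ so that (S2) holds.

With continuation payoffs $W(\boldsymbol\sigma)$, we can write $J^0(\sigma')=w(x)\cdot\sigma'$, where $w$ is continuous in $x$. Let $\pi(x)$ be the Euclidean projection of $\sigma+w(x)$ onto $\Sigma$. Then
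$$w(x)\cdot(\pi(x)-\sigma)\ge|\pi(x)-\sigma|^2,$$
and $\pi(x)=\sigma$ if and only if $\sigma$ maximizes $J^0$. By Lemma 1, some $x\in N$ has $\rho(\pi(x))=\rho(\sigma)$. At this $x$ the continuation terms cancel, and credibility gives
$$w(x)\cdot(\pi(x)-\sigma)=(1-\delta)\big[v(\pi(x),\alpha)-v(\sigma,\alpha)\big]\le0.$$
Hence $\pi(x)=\sigma$, which is (S2). ∎

**Proof of Proposition 4, part (i).** Fix an action $s^*$. The credible outcomes in which the sender pools on $s^*$ form a convex set. For now, let $\mathcal C^*$ be the component of $\mathcal C$ that contains this set. By (T3), $\mathcal C^*$ has a closed neighborhood $N$ in $\Sigma\times\mathcal A$ that misses the other components and has $\max_Nv\le V^{pc}+\zeta$. The boundary of $N$ in $\Sigma\times\mathcal A$ contains no credible outcome. By compactness, there is $\kappa\in(0,1)$ such that no boundary point $(\sigma,\alpha)$ satisfies
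$$v(\sigma,\alpha)=T(\alpha,\rho(\sigma))\quad\text{and}\quad\alpha\in BR(\gamma')\text{ for some }\gamma'\text{ with }\|\gamma'-\sigma\|\le\kappa.\tag{4}$$
This $\kappa$ depends only on the stage game and $\zeta$.

We verify the hypothesis of Lemma 2 with $\eta=0$. For $\tau\in[0,1]$, define a correspondence on $\Sigma^\Theta\times\mathcal A$ as follows. Put $\gamma=\sum_\theta\lambda(\theta)\sigma^\theta$ and use continuation payoffs $W(\boldsymbol\sigma)$.

- Abnormal types respond according to (S1) and (S2).
- The receiver best responds to $\tau\gamma+(1-\tau)\sigma^0$.
- The normal type maximizes $\tau J^0(\sigma)+(1-\tau)\big[v(\sigma,\alpha)+(D+1)\rho(\sigma)(s^*)\big]$.

The normal type's objective is a positive multiple of $v(\sigma,\alpha)$ plus a function of $\rho(\sigma)$. Also, $\|\gamma-\sigma^0\|<\kappa$. So at every fixed point $(\sigma^0,\alpha)$ satisfies (4), and it is not on the boundary of $N$. At $\tau=0$, the normal type pools on $s^*$ and the receiver best responds to this, so $(\sigma^0,\alpha)\in\mathcal C^*$. Along the connected set of fixed points given by (T2), $(\sigma^0,\alpha)$ therefore stays in $N$. At $\tau=1$ we obtain the required stage solution, and Lemma 2 gives the bound.

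To see that $\mathcal C^*$ does not depend on $s^*$, run the same homotopy with no abnormal types and with $J^0(\sigma)$ replaced by $v(\sigma,\alpha)+(D+1)\rho(\sigma)(s)$. All its fixed points are credible, and (T2) connects pooling on $s^*$ to pooling on $s$.

Finally, apply the bound to the type in Proposition 2(i). Letting $\delta\to1$, then $\varepsilon\to0$, then $\zeta\to0$ gives $z\le V^{pc}$ for every $z<V^{rep}$. ∎

### 5.3 Generic Noisy Games

**Proof of Proposition 4, part (ii).** Let $d=|S|-1$ and $n=|\Omega||S|+|Y||A|$. Regard both outcomes $x=(\sigma,\alpha)$ and perturbations $g=(b,b')$ as points of $\mathbb R^n$.

*Step 1. We represent the credible outcomes as a level set.* Define $H(x)\in\mathbb R^n$ by
$$H_{\omega,s}(x)=\sum_{y,a}\phi(y|s)\alpha(a|y)v(s,y,a,\omega),\qquad H_{y,a}(x)=E_\sigma[u(s,y,a,\omega)\mid y].$$
Because the game is noisy, $H$ is continuous and semialgebraic. Let $p(r,\xi)$ be the Euclidean projection of $\xi\in\mathbb R^n$ onto $\Sigma(r)\times\mathcal A$. This map is semialgebraic, and it is continuous because $\Sigma(\cdot)$ is.

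An outcome $x$ is credible in game $g$ if and only if it maximizes the linear functional $H(x)+g$ on $\Sigma(\rho(\sigma))\times\mathcal A$. Equivalently, $x=p(\rho(\sigma),x+H(x)+g)$. Define $\Psi:\Delta(S)\times\mathbb R^n\to\mathbb R^n$ by
$$\Psi(r,\xi)=\xi-p(r,\xi)-H(p(r,\xi)).$$
Then $x\mapsto(\rho(\sigma),x+H(x)+g)$ is a semialgebraic homeomorphism from the credible outcomes of game $g$ onto $\Psi^{-1}(g)$, with inverse $p$.

*Step 2. We describe the principal component.* Apply (T3) to $\Psi$ with $Z'=\partial\Delta(S)\times\mathbb R^n$. Fix $g$ outside the exceptional set. From now on, $v$, $\mathcal C$, and the values refer to game $g$. For $F\subseteq\mathcal C$, let $F'$ be the outcomes in $F$ whose frequencies lie in $\partial\Delta(S)$, and let $F^\circ=F\setminus F'$.

The product $\mathcal C\times U$ is homeomorphic to $\Psi^{-1}(U)$, an open subset of the manifold with boundary $\Delta(S)\times\mathbb R^n$. The boundary corresponds to $\mathcal C'\times U$. Hence $\dim\mathcal C=d$. Since $\mathcal C^*$ is open in $\mathcal C$, the set $\mathcal C^*\times U$ is a connected manifold with boundary. Its interior $(\mathcal C^*)^\circ\times U$ is therefore connected and dense in it. This interior is homeomorphic to an open subset of $\mathbb R^{d+n}$.

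*Step 3. We show that $K_z$ does not span if $z<V^{pc}$.* Let $F=\mathcal C^*\cap\mathcal C_z$. The set $\mathcal C^*\setminus F$ is nonempty and open in $\mathcal C^*$, so it meets $(\mathcal C^*)^\circ$. Thus $F^\circ\times U$ is a proper closed subset of $(\mathcal C^*)^\circ\times U$. By the Künneth formula and (T4a),
$$H^d(F,F')\cong H^d_c(F^\circ)\cong H_c^{d+n}(F^\circ\times U)=0.$$
By (T3) and (T4b), the frequency map $F'\to\partial\Delta(S)$ extends to a continuous $\tilde\rho:F\to\partial\Delta(S)$.

Let $\iota$ be a continuous self-map of the sphere $\partial\Delta(S)$ with no fixed point, and put $q=\iota\circ\tilde\rho$ on $F$. On $F^\circ$ we have $q\ne\rho$, because $q$ takes boundary values. On $F'$ we have $q=\iota\circ\rho\ne\rho$. On the rest of $\mathcal C_z$, which is open and closed in $\mathcal C_z$, let $q$ be the point mass on $s^*$. There too $q\ne\rho$, because all credible pooling outcomes lie in $\mathcal C^*$. By Lemma 1, $K_z$ does not span.

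Hence $V^{rep}\ge V^{pc}$, and part (i) gives equality. ∎

### 5.4 Messages and Examples

**Proof of Proposition 5.** Let $M$ be the message set, and let $q$ be a quota rule of the augmented game. For $\sigma\in\Sigma$ and $\nu\in\Delta(M)^S$, let $\sigma\nu$ be the strategy with probabilities $\sigma(\omega,s)\nu(m|s)$. Given $(\sigma,\alpha,\nu)$, put $r=q(\sigma\nu)$ and let $r_S$ be its marginal on $S$. Map $(\sigma,\alpha,\nu)$ to the set of triples $(\sigma',\alpha',\nu')$ such that $\sigma'$ attains $T(\alpha,r_S)$, $\alpha'\in BR(\sigma)$, and $r(s,m)=r_S(s)\nu'(m|s)$ for all $s,m$.

Kakutani's theorem gives a fixed point. There $(\sigma,\alpha)\in\mathcal C$, and $\sigma\nu$ has frequencies $q(\sigma\nu)$. Given the action, messages carry no information, so ignoring them and playing $\alpha$ is a best response. Messages then do not affect the sender's payoff, so this outcome is credible in the augmented game. It pays at most $\max_{\mathcal C}v$. Proposition 1(i) completes the proof. ∎

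**Proof of Proposition 3.** Let $f$ and $f'$ be the probabilities that the bank holds the loan after asking for funding and after offering to sell. Its payoff is $(f-f')(3x-x')$, and $3x-x'=(3\psi-4x')/7$. If the investor best responds, then $f-f'$ is $0$ for $\psi\notin[0,1]$, is $1$ for $\psi\in(0,1)$, and lies in $[0,1]$ at the endpoints. Hence $V^{jo}\le3/7$.

The pooling strategies have $\psi=0$ and $\psi=1$, so every path between them passes through all $\psi\in(0,1)$. At such $\psi$, credibility requires that good loans be funded first, so $x'=0$ or $x=1/4$. The latter would imply $\psi\ge1$. Thus a credible outcome at $\psi$ pays $3\psi/7$, and Proposition 1 gives $V^{rep}=V^{jo}=3/7$.

Now take any classical types. At each record, let $r$ be their posterior average frequency of funding requests, chosen arbitrarily if they cannot generate that record.

- If $r\le1/2$, the normal bank asks for funding with total probability $r$, and only for bad loans. The investor refuses funding and accepts sales.
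- If $r>1/2$, the normal bank offers to sell with total probability $1-r$, and only bad loans. The investor accepts funding and refuses sales.

Frequencies match, so the probability of an abnormal type stays at $\varepsilon$ on path. Under correct forecasts, $\psi\le r(8\varepsilon-1)\le0$ in the first case, and $1-\psi\le(1-r)(8\varepsilon-1)\le0$ in the second. So the investor best responds. In both cases $f=f'$, so every strategy of the normal bank pays $0$. ∎

**Proof of Proposition 6.** Let $x$ and $x'$ be the probabilities that the sender drinks beer and is, respectively, tough and wimpy. Let $f_s$ be the probability of a fight after $s$, and let $\mu_s$ be the belief that the sender is tough. Switching from quiche to beer gains $1$ for a tough sender and $w=c(f_Q-f_B)-1$ for a wimpy one. The sender's payoff is
$$(1-\mu_0)(1-cf_Q)+x+wx'.\tag{5}$$

*Step 1. We bound credible payoffs.* Pooling outcomes pay at most $v_{eq}$. Consider a credible outcome that uses both actions. If $f_Q<1$, then $\mu_Q\ge k$, so $\mu_B<\mu_0$ and $f_B=1$. Then $w<1$, and credibility assigns beer to tough senders first, which contradicts $\mu_B<\mu_0$. So $f_Q=1$. If $w>1$, beer goes to wimpy senders first, so $\mu_B<k$ and $f_B=1$, which contradicts $w>1$. Thus $w\le\min\{c-1,1\}$. If $w>0$, then $f_B<1$, so $\mu_B\ge k$ and $x'\le\mu_0(1-k)/k$. By (5), every credible outcome pays at most the claimed value.

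*Step 2. We attain the bound.* Take the constant quota that puts probability $r\in(\mu_0,\mu_0/k)$ on beer, and any credible outcome with these frequencies. If $w<1$, then $x=\mu_0$ and $\mu_B>k$, so $f_B=0$ and $w=c-1$. If $w=1$, then $c\ge2$ and $x+wx'=r$. In both cases the payoff is $v_{eq}+(r-\mu_0)\min\{c-1,1\}$. Letting $r\uparrow\mu_0/k$, and using $V^{rep}\le V^{pc}\le\max_{\mathcal C}v$, gives the first formula.

*Step 3. We compute the commitment payoff.* At most one action used on path can induce a belief of at least $k$. If neither does, the payoff is at most $v_{eq}$. Otherwise, maximizing (5) puts all tough senders on that action, together with wimpy senders of probability $\mu_0(1-k)/k$. If the action is beer, this pays $v_{eq}+\mu_0(c-1)(1-k)/k$. If it is quiche, it pays the same amount plus $\mu_0/\widetilde\mu-1$. The second formula follows. ∎
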